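\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Flip}{Flip}
\DeclareMathOperator{\Glue}{Glue}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PO}{PO}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ext}{Ext}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\rp}{\mathbb{RP}}
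\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\FL}{\mathcal{FL}_\Delta}
\newcommand{\wt}{\widetilde}
\newcommand{\bs}{\overline{\sigma}}
\newcommand{\sop}{\sigma_{op}}

\begin{document}
\title[Pairing matrices and gluing equations]{Pairing matrices and the gluing equations for real projective structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ballas and Casella attached to an ideally triangulated orientable $3$--manifold a system of real equations whose positive solutions parametrize triangulations of flags. They showed that Thurston's deformation space embeds in the solution set, compatibly with the associated geometric structures. We give short proofs of both results, for the same equations. The proofs describe a tetrahedron of flags by a $4\times4$ matrix of pairings, and need neither the monodromy complex nor osculating quadrics. We also clarify in which sense the map from branched hyperbolic structures to branched projective structures is injective.
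\end{abstract}

\maketitle
\tableofcontents

\section*{Preface}

Hyperbolic $3$--space is a ball in $\rp^3$ on which isometries act projectively. One may therefore ask for a projective version of Thurston's method for building hyperbolic structures~\cite{Thu}. That method starts from a non-compact orientable $3$--manifold $M$ with an ideal triangulation $\Delta$, gives each tetrahedron a complex shape, and imposes one equation per edge. The solutions form a space $\D_\HH(M;\Delta)$. Gluing the tetrahedra defines a map $\Ext_\HH$ from it to the space $\HH(M;\Delta)$ of hyperbolic structures that may branch along the edges.

Ballas and Casella~\cite{BC} found such a version. They place a \emph{flag}, that is, a point and a plane through it, at each ideal vertex of the universal cover. The projective classes of suitable equivariant placements form the space $\FL$ of \emph{triangulations of flags}. Each class has three positive coordinates $t^T_\sigma,e^T_\sigma,\kappa^T_\sigma$ for every tetrahedron $T$ and each of the twelve \emph{edge-faces} $\sigma$ of $T$. They found equations for these coordinates, with solution set $\D_\rp(M;\Delta)$, and proved the following.

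\begin{theorem}[{\cite[\S4.4]{BC}}]\label{thm:param}
The coordinates define a homeomorphism $\Psi_\Delta:\FL\to\D_\rp(M;\Delta)$.
\end{theorem}

A triangulation of flags determines a branched projective structure, so there is a map $\Ext_\Delta$ from $\D_\rp(M;\Delta)$ to the space $\rp(M;\Delta)$ of such structures. The main theorem of \cite{BC} compares this map with Thurston's. We state it with the embedding and its image written out; the notation is recalled in \S\ref{sec:background}.

\begin{theorem}[{\cite[Theorem 0.1]{BC}}]\label{thm:main}
Let $\Delta$ be an ideal triangulation of a non-compact orientable $3$--manifold $M$. The formulas
\[
t^T_\sigma=1,\qquad e^T_\sigma=|z^T_\sigma|^2,\qquad \kappa^T_\sigma=\Im z^T_\sigma/\Im z^{T'}_\tau,
\]
where $T$ is glued to $T'$ along $(\sigma,\tau)$, define a topological embedding $\varphi$ for which the diagram
\[
\begin{tikzcd}
\D_\HH(M;\Delta)\ar[d,hookrightarrow,"\varphi"']\ar[r,"\Ext_\HH"]&\HH(M;\Delta)\ar[d,hookrightarrow,"\mathrm f"]\\
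\D_\rp(M;\Delta)\ar[r,"\Ext_\Delta"]&\rp(M;\Delta)
\end{tikzcd}
\]
commutes. With $J_\sigma=e_\sigma-\frac14(1+e_\sigma-1/e_{\sigma_+})^2$, the image of $\varphi$ is cut out of $\D_\rp(M;\Delta)$ by
\[
e^T_\sigma=e^T_{\sop},\qquad J^T_\sigma>0,\qquad J^T_\sigma=(\kappa^T_\sigma)^2J^{T'}_\tau .
\]
\end{theorem}

The purpose of this paper is to prove these two theorems briefly and from the definitions. The same argument treats Anti-de Sitter and half-pipe geometry (Theorem~\ref{thm:star}). We do not revisit the applications to properly convex structures in \cite{BC}.

One point of interpretation needs care. In \cite[\S1.6]{BC} the space $\HH(M;\Delta)$ is introduced as a subspace of $\rp(M;\Delta)$. We follow this convention, so the embedding $\mathrm f$ is the inclusion. In \cite[\S5.1]{BC}, however, $\mathrm f$ is said to be injective on hyperbolic structures taken up to isometry. The diagram still commutes under that reading, but injectivity is then false in general (Example~\ref{ex:counter}). We prove that it does hold on the structures with irreducible holonomy, and that these include the whole image of $\Ext_\HH$ (Proposition~\ref{prop:f}).

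\subsection*{Summary of the technique}

The first step is to lift four flags to vectors $v_j$ and covectors $\eta_i$ and to look at the matrix $(\eta_i(v_j))$. The flags form a tetrahedron of flags exactly when the $v_j$ are a basis and the off-diagonal entries can be made positive. Scaling seven entries to $1$ leaves five free ones, which classifies tetrahedra of flags. This replaces the cross ratio and convexity arguments of \cite[\S2]{BC} and the appeal made there to a theorem of Fock and Goncharov.

The second step is to regard a tetrahedron of flags as a single rigid piece. We call a collection of pieces together with projective face gluings an \emph{assembly}. The matrices in the edge equations are the gluings written in coordinates, so these equations say that the assembly closes up around each edge. It then develops for the usual reason: the dual spine of the universal cover is simply connected. In \cite{BC} the matrices are instead made into a cocycle on a complex with twelve vertices per tetrahedron. This requires a third family of matrices, identities for triangular, quadrilateral and hexagonal cells, and an analysis of peripheral paths. None of these is needed here.

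The third step is to observe that Thurston's ideal tetrahedra, with their tangent planes and his face gluings, already form an assembly. The diagram then commutes by construction, and the two systems of edge equations agree because they express the same condition.

\subsection*{Motivation and earlier work}

We wanted a proof in which the equations of \cite{BC} can be derived by hand. The closest earlier work is \cite{BC} itself, and we know of no other proof of its theorems. The coordinates, the standard position, the matrices $\Flip$ and $\Glue$, and the use of tangent flags all come from there. That work builds on Fock--Goncharov~\cite{FG}, Bergeron--Falbel--Guilloux~\cite{BFG} and Garoufalidis--Goerner--Zickert~\cite{GGZ}.

The tools we use instead are also known. Haraway and Tillmann~\cite{HT} describe triples of flags in $\rp^2$ by positive matrices with zero diagonal modulo diagonal scalings; see also \cite[\S3.1]{HLTT}. The idea is close to Vinberg's use of Cartan matrices~\cite{Vin}. Gluing polyhedra subject to edge cycle conditions is the method of Poincar\'e and Thurston, used in projective geometry by Lee~\cite{Lee} and Porti--Tillmann~\cite{PT}. The common description of the three geometries is due to Danciger~\cite{Dan}. The volume argument in \S\ref{sec:forget} is a form of the invariance of the volume of a representation~\cite{Dun,Fra}. Our contribution is to show that these tools suffice.

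\subsection*{Organization of the paper}

Definitions are collected in \S\ref{sec:background}. We treat one tetrahedron in \S\ref{sec:one}, a glued pair in \S\ref{sec:two}, and the whole triangulation in \S\ref{sec:all}, where Theorem~\ref{thm:param} is proved. Theorem~\ref{thm:main} is proved in \S\ref{sec:thurston}. The last section concerns the second reading of $\mathrm f$ and is not used elsewhere.

\section{Background}\label{sec:background}

\subsection{Ideal triangulations}\label{subsec:tri}

The manifold $M$ is obtained from finitely many tetrahedra, each with vertices labelled $1,2,3,4$, by gluing their faces in pairs with orientation reversing simplicial maps and deleting the vertices. We assume that $M$ is connected. The lift of $\Delta$ to the universal cover $\wt M$ is $\wt\Delta$. Its vertices are the classes of corners of tetrahedra under the face pairings. The group $\pi_1(M)$ acts freely on its tetrahedra and preserves the labels.

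An \emph{edge-face} is an even permutation $(i,j,k,l)$ of $(1,2,3,4)$, written $\sigma=(ij)k$. It marks the edge $ij$ in the face $ijk$. Put
\[
\sigma_+=(ki)j,\qquad \sigma_-=(jk)i,\qquad \bs=(ji)l,\qquad \sop=(lk)j .
\]
If $\tau=(i'j')k'$, we say that $T$ is glued to $T'$ \emph{along} $(\sigma,\tau)$ when a face pairing sends the vertices $i,j,k$ of $T$ to the vertices $j',i',k'$ of $T'$. The same pairing is then along $(\sigma_+,\tau_-)$ and $(\sigma_-,\tau_+)$. Going once around an edge of $\Delta$ gives its \emph{edge cycle} $(T_1,\sigma_1),\dots,(T_n,\sigma_n)$, in which $T_m$ is glued to $T_{m+1}$ along $(\sigma_m,\bs_{m+1})$, with indices modulo $n$.

\subsection{Flags}

A \emph{flag} is a point of $\rp^3$ together with a plane containing it. A \emph{projective tetrahedron} is the image in $\rp^3$ of the closed cone on a basis of $\RR^4$. An ordered quadruple $\F$ of flags is a \emph{tetrahedron of flags} if no plane contains the point of another flag, and the four points are the vertices of a projective tetrahedron $|\F|$ whose interior misses the four planes.

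Two tetrahedra of flags $\F,\E$ are \emph{glued along} $(\sigma,\tau)$ if the flags $i,j,k$ of $\F$ equal the flags $j',i',k'$ of $\E$. They are glued \emph{geometrically} if moreover $|\F|\cap|\E|$ is exactly the common face.

A \emph{triangulation of flags} is a representation $\rho:\pi_1(M)\to\PGL(4)$ together with a $\rho$--equivariant map $\Phi$ from the vertices of $\wt\Delta$ to flags. We require that $\Phi(\wt T)$ be a tetrahedron of flags for each tetrahedron $\wt T$, and that adjacent ones be glued geometrically. The pairs $(\Phi,\rho)$ carry the topology of pointwise convergence, and $\FL$ is their quotient by $\PGL(4)$.

\subsection{Projective structures}\label{subsec:structures}

A \emph{branched projective structure} is given by a representation $\hol:\pi_1(M)\to\PGL(4)$ and an equivariant map $\dev:\wt M\to\rp^3$. Off the edges, $\dev$ is a local homeomorphism. It sends each edge into a projective line, and near each point of an edge it is a cyclic cover of finite order, possibly $1$, branched along that edge.

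A \emph{compact core} of $M$ is the complement of open collars of the ends. Two pairs with the same holonomy are \emph{isotopic} if they are related by a sequence of equivariant isotopies and changes of $\dev$ outside the preimage of a compact core. The space $\rp(M;\Delta)$ consists of the isotopy classes modulo $\PGL(4)$, with the topology induced by the compact-open topology.

A pair is \emph{hyperbolic} if $\dev$ takes values in the Klein ball $\HH^3$ and $\hol$ in $\PO(3,1)$. The classes of hyperbolic pairs form the subspace $\HH(M;\Delta)$, and $\mathrm f$ is its inclusion.

\section{Coordinates on one tetrahedron}\label{sec:one}

In this section we classify tetrahedra of flags by their pairing matrices. The normal form of the matrix then gives a system of linear coordinates for each edge-face.

\subsection{The pairing matrix}

Given four flags, lift their points to vectors $v_j$ and their planes to covectors $\eta_i$. The \emph{pairing matrix} has entries $a_{ij}=\eta_i(v_j)$, and its diagonal is zero. We call it \emph{positive} if all its other entries are positive.

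\begin{lemma}\label{lem:matrix}
Four flags form a tetrahedron of flags $\F$ if and only if they have lifts such that the $v_j$ are a basis and the pairing matrix is positive. In that case $|\F|$ is the image of the cone on the $v_j$. Projective classes of tetrahedra of flags correspond bijectively to positive matrices modulo positive scalings of rows and columns.
\end{lemma}

\begin{proof}
The projective tetrahedra with the given vertices come from the cones on the possible lifts $v_j$. The plane $\eta_i$ misses the interior of such a cone and the three vectors $v_j$, $j\ne i$, exactly when the three numbers $a_{ij}$ are non-zero and have the same sign. We can make that sign positive by changing the sign of $\eta_i$.

If multiplying each $\eta_i$ by $r_i$ and each $v_j$ by $c_j$ preserves positivity, then $r_ic_j>0$ for $i\neq j$, so all eight factors have the same sign. Hence $|\F|$ is unique and the matrix is well defined up to positive scalings. Finally, in the basis $(v_j)$ the covector $\eta_i$ is the $i$--th row of the matrix. So every positive matrix occurs, and it determines the lifts up to $\GL(4)$.
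\end{proof}

The \emph{edge ratio} and \emph{triple ratio} of $\F$ at $\sigma=(ij)k$ are the positive projective invariants
\begin{equation}\label{eq:ratios}
e_\sigma=e_{ij}=\frac{a_{ik}a_{jl}}{a_{il}a_{jk}},\qquad
t_\sigma=\frac{a_{ij}a_{jk}a_{ki}}{a_{ik}a_{ji}a_{kj}} .
\end{equation}
They do not depend on the lifts. The \emph{internal consistency equations} are
\begin{equation}\label{eq:internal}
e_{ij}=e_{ji},\qquad t_\sigma=t_{\sigma_+},\qquad t_\sigma e_{ij}e_{jk}e_{ki}=1,\qquad t_\sigma=e_{il}e_{jl}e_{kl},
\end{equation}
for all twelve $\sigma$.

\begin{lemma}\label{lem:tet}
The ratios give a bijection from projective classes of tetrahedra of flags to positive solutions of \eqref{eq:internal}.
\end{lemma}

\begin{proof}
Fix $\sigma$ and the lift $v_j$. Scale $\eta_i,\eta_k,\eta_l$ so that $a_{ij}=a_{kj}=a_{lj}=1$, then $v_k,v_l$ so that $a_{ik}=a_{il}=1$, then $\eta_j$ so that $a_{jk}=1$, and finally $v_i$ so that $a_{ji}=1$. No freedom remains. By \eqref{eq:ratios} the matrix, in the order $i,j,k,l$, is now
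\begin{equation}\label{eq:normal}
\begin{pmatrix}
0&1&1&1\\
1&0&1&e_{ij}\\
t_\sigma&1&0&1/e_{ki}\\
e_{il}e_{jl}&1&e_{il}&0
\end{pmatrix}.
\end{equation}
By Lemma~\ref{lem:matrix}, the five numbers $t_\sigma,e_{ij},e_{ki},e_{il},e_{jl}$ determine the class and take arbitrary positive values.

The first two equations in \eqref{eq:internal} are clear from \eqref{eq:ratios}. The other two follow on evaluating $e_{jk}=a_{ji}a_{kl}/(a_{jl}a_{ki})$ and $e_{kl}=a_{ki}a_{lj}/(a_{kj}a_{li})$ on \eqref{eq:normal}. Conversely, \eqref{eq:internal} expresses all the edge ratios, and then all the triple ratios, in terms of the five numbers. So every positive solution comes from exactly one class.
\end{proof}

\subsection{Standard position}

Keep the lifts in \eqref{eq:normal}. Let $\omega$ be the covector that vanishes on $v_i,v_j,v_k$ and equals $-1$ on $v_l$. The \emph{$\sigma$--coordinates} of $\F$ are the linear functions
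\begin{equation}\label{eq:coords}
x_1=\eta_j,\qquad x_2=\eta_i,\qquad x_3=\frac{t_\sigma\eta_j+\eta_i-\eta_k}{1+t_\sigma},\qquad x_4=\omega .
\end{equation}
Reading off \eqref{eq:normal}, we find
\begin{equation}\label{eq:standard}
\begin{gathered}
v_i=(1,0,0,0),\quad v_j=(0,1,0,0),\quad v_k=(1,1,1,0),\quad v_l=(e_\sigma,1,X_\sigma,-1),\\
\text{where}\quad X_\sigma=\frac{1+t_\sigma e_\sigma-1/e_{\sigma_+}}{1+t_\sigma}.
\end{gathered}
\end{equation}
These four vectors are independent, so \eqref{eq:coords} is a coordinate system. Changing $v_j$ multiplies all four coordinates by one factor, so they define an element $C_\sigma=C^\F_\sigma$ of $\PGL(4)$. We say that $C_\sigma\F$ is in \emph{$\sigma$--standard position}. It depends only on the ratios of $\F$, and does so continuously.

\begin{lemma}\label{lem:flip}
The change of coordinates $C_{\bs}C_\sigma^{-1}$ is
\[
\Flip_\sigma=\begin{bmatrix}
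0&e_\sigma&0&0\\
1&0&0&0\\
0&0&X_{\bs}&X_\sigma X_{\bs}-e_\sigma\\
0&0&-1&-X_\sigma
\end{bmatrix}.
\]
\end{lemma}

\begin{proof}
This matrix has determinant $e_\sigma^2$ and sends the vectors \eqref{eq:standard} to
\[
(0,1,0,0),\qquad e_\sigma(1,0,0,0),\qquad (e_\sigma,1,X_{\bs},-1),\qquad e_\sigma(1,1,1,0).
\]
Up to scale these are the $\bs$--coordinates of $v_i,v_j,v_k,v_l$. The matrix also exchanges the planes $x_1=0$ and $x_2=0$, as $C_{\bs}C_\sigma^{-1}$ does. So $C_{\bs}^{-1}\Flip_\sigma C_\sigma$ is diagonal in the basis of vertices and fixes the planes $\eta_i$ and $\eta_j$. Fixing $\eta_i$ forces its eigenvalues at $v_j,v_k,v_l$ to agree, and fixing $\eta_j$ does the same at $v_i,v_k,v_l$. It is therefore trivial.
\end{proof}

\section{Coordinates on a glued pair}\label{sec:two}

We next find all ways to glue two given tetrahedra of flags $\F$ and $\E$ along $(\sigma,\tau)$. By a \emph{gluing} we mean an element $h\in\PGL(4)$ such that $h\F$ and $\E$ are glued along $(\sigma,\tau)$.

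Lift the flags of $h\F$ to $v_i,\eta_i$, and so on. Let $w$ lift the fourth vertex of $\E$, and let $\omega\neq0$ vanish on $v_i,v_j,v_k$. The \emph{gluing parameter} of $h$ is
\begin{equation}\label{eq:kappa}
\kappa_\sigma=-\frac{\omega(v_l)}{\omega(w)}\cdot\frac{\eta_i(v_k)\,\eta_j(w)}{\eta_i(v_l)\,\eta_j(v_k)} .
\end{equation}
It is independent of the lifts and is a projective invariant of the pair $(h\F,\E)$. We write $\kappa_\tau$ for the parameter of $h^{-1}$ along $(\tau,\sigma)$, and define $\kappa_{\sigma_\pm},\kappa_{\tau_\pm}$ in the same way.

\begin{lemma}\label{lem:glue}
A gluing exists if and only if
\begin{equation}\label{eq:face}
t^\F_\sigma\,t^\E_\tau=1 .
\end{equation}
In that case the gluings are the maps $h=(C^\E_\tau)^{-1}\Glue(\kappa)\,C^\F_\sigma$ with $\kappa\neq0$, where
\[
\Glue(\kappa)=\begin{bmatrix}
0&1&0&0\\1&0&0&0\\0&0&1&0\\0&0&0&-\kappa
\end{bmatrix}.
\]
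The gluing parameter of $h$ is $\kappa_\sigma=\kappa$, and $h$ is geometric if and only if $\kappa>0$.
\end{lemma}

\begin{proof}
Put $\F$ in $\sigma$--standard position and $\E$ in $\tau$--standard position, and write $t,t'$ for the two triple ratios. A gluing exchanges the points $(1,0,0,0)$ and $(0,1,0,0)$, exchanges the planes $x_1=0$ and $x_2=0$, and fixes the point $(1,1,1,0)$. The maps with these properties are
\[
h(x)=(x_2,\ x_1,\ x_3+cx_4,\ -\kappa x_4),\qquad c\in\RR,\quad\kappa\ne0 .
\]
The remaining condition is that the third planes match. By \eqref{eq:coords}, the third plane of $\F$ and the pullback of the third plane of $\E$ are given by
\[
tx_1+x_2-(1+t)x_3\qquad\text{and}\qquad x_1+t'x_2-(1+t')(x_3+cx_4).
\]
These are proportional exactly when $c=0$ and $tt'=1$.

The fourth vertices of $h\F$ and $\E$ are now $(1,e_\sigma^\F,X^\F_\sigma,\kappa)$ and $(e^\E_\tau,1,X^\E_\tau,-1)$. Substituting them in \eqref{eq:kappa}, with $\eta_i=x_1$, $\eta_j=x_2$ and $\omega=x_4$, gives $\kappa_\sigma=\kappa$. The function $x_1+x_2$ is positive on these two vectors and on the three common ones. Thus $|h\F|$ and $|\E|$ are ordinary tetrahedra in the affine chart $x_1+x_2=1$, with a common base in the plane $x_4=0$. They meet only in the base exactly when their apexes lie on opposite sides of it, that is, when $\kappa>0$.
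\end{proof}

\begin{lemma}\label{lem:consistency}
The parameters of a gluing satisfy the \emph{gluing consistency equations}
\begin{equation}\label{eq:consistency}
\kappa_\sigma\kappa_\tau=1,\qquad \kappa_{\sigma_+}=\kappa_\sigma\,e^\F_{\sigma_+}e^\E_\tau .
\end{equation}
\end{lemma}

\begin{proof}
Passing from $\kappa_\sigma$ to $\kappa_\tau$ exchanges $i$ with $j$ and $v_l$ with $w$, which inverts \eqref{eq:kappa}. Passing to $\kappa_{\sigma_+}$ replaces $(i,j,k)$ by $(k,i,j)$, so
\[
\frac{\kappa_{\sigma_+}}{\kappa_\sigma}
=\frac{\eta_k(v_j)\,\eta_i(v_l)}{\eta_k(v_l)\,\eta_i(v_j)}\cdot\frac{\eta_j(v_k)\,\eta_i(w)}{\eta_j(w)\,\eta_i(v_k)}
=e^\F_{\sigma_+}e^\E_\tau. \qedhere
\]
\end{proof}

\section{Coordinates on the whole triangulation}\label{sec:all}

We now define the deformation space and prove Theorem~\ref{thm:param}. The proof identifies both the solutions and the triangulations of flags with closed assemblies.

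\subsection{The deformation space}

Let $\D'$ be the set of families of positive numbers $(t^T_\sigma,e^T_\sigma,\kappa^T_\sigma)$ that satisfy \eqref{eq:internal} in every tetrahedron, and satisfy \eqref{eq:face} and \eqref{eq:consistency} whenever $T$ is glued to $T'$ along $(\sigma,\tau)$. The \emph{deformation space} $\D_\rp(M;\Delta)$ is the subset of $\D'$ on which the \emph{edge gluing equation}
\begin{equation}\label{eq:edge}
\prod_{m=1}^n\Glue\big(\kappa^{T_m}_{\bs_m}\big)\,\Flip^{T_m}_{\sigma_m}=1\qquad\text{in }\PGL(4)
\end{equation}
holds for every edge cycle. Each factor is block diagonal, with blocks
\[
\begin{pmatrix}1&0\\0&e_\sigma\end{pmatrix}\qquad\text{and}\qquad
\begin{pmatrix}X_{\bs}&X_\sigma X_{\bs}-e_\sigma\\ \kappa_{\bs}&\kappa_{\bs}X_\sigma\end{pmatrix}.
\]
So \eqref{eq:edge} consists of five real equations: the edge ratios multiply to $1$, and the lower blocks multiply to the identity.

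\begin{remark}
These are the coordinates and equations of \cite[\S4.3]{BC}. Our $\kappa^T_\sigma$ is the coordinate of the same name there, and is the reciprocal of the quantity $g^{\E,\tau}_{\F,\sigma}$ of \cite[\S3.2]{BC}. The formula for $X_\sigma$ used there agrees with \eqref{eq:standard} because $t_\sigma e_\sigma e_{\sigma_+}e_{\sigma_-}=1$.
\end{remark}

\subsection{Assemblies}

An \emph{assembly} consists of a tetrahedron of flags $\F_T$ for each tetrahedron $T$ of $\Delta$, and a geometric gluing $h$ of $\F_T$ to $\F_{T'}$ for each face pairing from $T$ to $T'$, along the corresponding edge-faces. Inverse pairings receive inverse gluings. An \emph{isomorphism} moves each $\F_T$ by some $g_T\in\PGL(4)$ and replaces each $h$ by $g_{T'}hg_T^{-1}$. An assembly is \emph{closed} if the gluings around every edge cycle compose to the identity. Its \emph{coordinates} are the ratios of the $\F_T$ and the parameters of the gluings.

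\begin{lemma}\label{lem:assembly}
The coordinates give a bijection from isomorphism classes of assemblies to $\D'$. An assembly is closed if and only if its coordinates lie in $\D_\rp(M;\Delta)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tet}, a solution of \eqref{eq:internal} amounts to a choice of each $\F_T$ up to $\PGL(4)$. Fix these. By Lemma~\ref{lem:glue}, a face pairing admits geometric gluings exactly when \eqref{eq:face} holds, and they correspond bijectively to the positive values of one of its six parameters. Equations \eqref{eq:consistency} determine the other five from that one, and by Lemma~\ref{lem:consistency} they give the correct values. This proves the first claim.

In an edge cycle, let $h_m$ be the gluing from $T_m$ to $T_{m+1}$, and let $C_m$ be the $\sigma_m$--coordinates of $\F_{T_m}$. Then $h_{m-1}^{-1}$ is a gluing along $(\bs_m,\sigma_{m-1})$. By Lemmas~\ref{lem:flip} and~\ref{lem:glue}, the $m$--th factor of \eqref{eq:edge} is $C_{m-1}h_{m-1}^{-1}C_m^{-1}$. The product is therefore $C_n(h_{n-1}\cdots h_1h_0)^{-1}C_n^{-1}$, which proves the second claim.
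\end{proof}

\begin{lemma}\label{lem:develop}
Isomorphism classes of closed assemblies correspond bijectively to points of $\FL$, and corresponding objects have the same ratios and gluing parameters.
\end{lemma}

\begin{proof}
The dual spine of $\wt\Delta$ has a vertex for each tetrahedron, an edge for each face and a $2$--cell for each edge. It is a deformation retract of $\wt M$, hence simply connected. A closed assembly labels its oriented edges by gluings, with trivial product around each $2$--cell. So there is a function $P$ from the tetrahedra of $\wt\Delta$ to $\PGL(4)$, unique up to left multiplication by a constant, such that
\begin{equation}\label{eq:P}
P(\wt T)=P(\wt T')\,h
\end{equation}
whenever an edge from $\wt T$ to $\wt T'$ has label $h$. By \eqref{eq:P}, the tetrahedra of flags $P(\wt T)\F_T$ are glued geometrically across every face. In particular they agree at identified corners, and so define a map $\Phi$ on vertices. For $\gamma\in\pi_1(M)$ the function $P\circ\gamma$ also satisfies \eqref{eq:P}, so $P\circ\gamma=\rho(\gamma)P$ for a unique $\rho(\gamma)$. Then $\rho$ is a representation and $\Phi$ is $\rho$--equivariant. The class of $(\Phi,\rho)$ depends only on the isomorphism class of the assembly.

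Conversely, given $(\Phi,\rho)$, choose a lift $\hat T$ of each $T$. Put $\F_T=\Phi(\hat T)$ and $P(\gamma\hat T)=\rho(\gamma)$, and define $h$ by \eqref{eq:P}. It is unchanged by deck transformations, so it depends only on the face pairing. It is a geometric gluing because $\Phi(\wt T)=P(\wt T)\F_T$. The products around edges telescope, so we have a closed assembly. Other choices give isomorphic ones.

Developing this assembly returns $(\Phi,\rho)$. In the other direction, the isomorphism $g_T=P(\hat T)$ brings any closed assembly to one with $P(\hat T)=1$, which is the assembly extracted from its own $(\Phi,\rho)$. Ratios and gluing parameters are preserved because they are projective invariants.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:param}]
By Lemmas~\ref{lem:assembly} and~\ref{lem:develop}, $\Psi_\Delta$ is a bijection. It is continuous by \eqref{eq:ratios} and \eqref{eq:kappa}. For the inverse, put every $\F_T$ in $(12)3$--standard position and set $P=1$ on one tetrahedron. The $\F_T$ and the gluings then depend continuously on the coordinates, by Lemma~\ref{lem:glue}. Each value of $P$ is a fixed finite product of gluings, so each value of $\Phi$ and $\rho$ is continuous too.
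\end{proof}

\subsection{The extension map}\label{subsec:ext}

A closed assembly gives a structure on $M$ by gluing the projective tetrahedra $|\F_T|$. To be precise, choose homeomorphisms $u_T:T\to|\F_T|$ that respect the labelled cells and carry the face pairings to the gluings. They can be built one skeleton at a time. Choose the map on one representative of each edge and transport it around the edge cycle, which is consistent because the assembly is closed. Then cone over one face of each pair, transport to the other face, and cone over the tetrahedra.

Define $\dev=P(\wt T)\circ u_T$ on $\wt T$. This map is $\rho$--equivariant. It is a local homeomorphism off the edges because the gluings are geometric. Near a point of an edge, the images of the tetrahedra are wedges with a common axis, and consecutive wedges lie on opposite sides of their common face. They wind monotonically around the axis and close up after a whole number of turns. Hence $(\dev,\rho)$ is a branched projective structure.

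Two choices of the $u_T$ differ by a homeomorphism of $M$ that preserves every labelled cell. By Alexander's trick, applied one skeleton at a time, it is isotopic to the identity through such homeomorphisms. So we obtain a well defined map
\[
\Ext_\Delta:\D_\rp(M;\Delta)\to\rp(M;\Delta),
\]
which is the extension map of \cite[\S1.7]{BC}. It is continuous. Indeed, the $u_T$ vary continuously if we parametrize edges linearly and cone from barycentres, working for each cell in the chart $x_1+x_2=1$ of a fixed edge-face.

\section{Relationship with Thurston's equations}\label{sec:thurston}

In this section we view Thurston's construction as an assembly and deduce Theorem~\ref{thm:main}. We treat three geometries at once. For Theorem~\ref{thm:main} alone, take $\star=-1$, so that $\B=\mathbb C$.

\subsection{Shapes}

We recall the construction of \cite{Thu,Dan}. For $\star\in\{-1,1,0\}$ let $\B=\RR\oplus\RR\iota$ with $\iota^2=\star$. For $z=a+\iota b$ put $\Re z=a$, $\Im z=b$, $\bar z=a-\iota b$ and $|z|^2=z\bar z=a^2-\star b^2$. Identify $\RR^4$ with the Hermitian matrices
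\[
x=\begin{pmatrix}x_1&x_3+\iota x_4\\ x_3-\iota x_4&x_2\end{pmatrix},\qquad q(x)=\det x=x_1x_2-x_3^2+\star x_4^2 .
\]
The region $q>0$ of $\rp^3$ is hyperbolic, Anti-de Sitter or half-pipe space for $\star=-1,1,0$ respectively. Its boundary contains the points
\[
N(\infty)=(1,0,0,0),\qquad N(\zeta)=(|\zeta|^2,1,\Re\zeta,\Im\zeta)\quad(\zeta\in\B).
\]
A matrix $g\in\GL_2(\B)$ with $|\det g|^2>0$ acts by $x\mapsto gx\bar g^{\,t}$. It multiplies $q$ by a positive constant and acts on the parameter $\zeta$ as a M\"obius map. The form $\langle x,x'\rangle=q(x+x')-q(x)-q(x')$ satisfies
\begin{equation}\label{eq:pairing}
\langle N(\zeta),N(\zeta')\rangle=|\zeta-\zeta'|^2,\qquad\langle N(\infty),N(\zeta)\rangle=1 .
\end{equation}
The \emph{tangent flag} at $\zeta$ is given by the vector $N(\zeta)$ and the covector $\langle N(\zeta),\cdot\,\rangle$. M\"obius maps carry tangent flags to tangent flags.

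A \emph{system of shapes} is a family $z=(z^T_\sigma)$ in $\B$ such that, in each tetrahedron,
\[
|z_\sigma|^2>0,\quad |1-z_\sigma|^2>0,\quad \Im z_\sigma>0,\quad z_{\bs}=z_\sigma,\quad z_{\sigma_+}=\frac1{1-z_\sigma}.
\]
The last two relations imply $z_{\sop}=z_\sigma$. The \emph{$\sigma$--placement} of $T$ is the ideal tetrahedron whose vertices $i,j,k,l$ are at $\infty,0,1,z_\sigma$. The twelve placements are identified by M\"obius maps: $\zeta\mapsto z_\sigma/\zeta$ leads from $\sigma$ to $\bs$, and $\zeta\mapsto1/(1-\zeta)$ leads from $\sigma$ to $\sigma_+$. A face pairing along $(\sigma,\tau)$ is realized by the map $\zeta\mapsto1/\zeta$ from the $\sigma$--placement of $T$ to the $\tau$--placement of $T'$.

Thurston's deformation space $\D_\star(M;\Delta)$ consists of the systems of shapes with
\begin{equation}\label{eq:thurston}
\prod_{m=1}^n z^{T_m}_{\sigma_m}=1
\end{equation}
for every edge cycle. For such $z$, gluing the ideal tetrahedra by the maps above gives a branched structure $\Ext_\star(z)$. When $\star=-1$ these are $\D_\HH(M;\Delta)$ and $\Ext_\HH$.

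\begin{lemma}\label{lem:shapes}
Let $z$ be a system of shapes. The tangent flags at the vertices of its ideal tetrahedra, together with the M\"obius face pairings, form an assembly with coordinates
\begin{equation}\label{eq:phi}
t^T_\sigma=1,\qquad e^T_\sigma=|z^T_\sigma|^2,\qquad\kappa^T_\sigma=\Im z^T_\sigma/\Im z^{T'}_\tau .
\end{equation}
Each $|\F_T|$ is the ideal tetrahedron itself, and $X_\sigma=\Re z_\sigma$. The assembly is closed if and only if \eqref{eq:thurston} holds for every edge cycle.
\end{lemma}

\begin{proof}
Use the $\sigma$--placement. The four vertices are independent because $\Im z_\sigma\neq0$. By \eqref{eq:pairing} the pairing matrix is
\[
\begin{pmatrix}
0&1&1&1\\
1&0&1&|z_\sigma|^2\\
1&1&0&|1-z_\sigma|^2\\
1&|z_\sigma|^2&|1-z_\sigma|^2&0
\end{pmatrix}.
\]
It is positive, so we have a tetrahedron of flags whose underlying tetrahedron is the ideal one. Dividing the last row by $|z_\sigma|^2$ gives the form \eqref{eq:normal}, with $t_\sigma=1$ and $e_\sigma=|z_\sigma|^2$. The first three covectors are $x_2$, $x_1$ and $x_1+x_2-2x_3$, so
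\[
C_\sigma=\diag(1,1,1,-1/\Im z_\sigma),\qquad X_\sigma=\Re z_\sigma .
\]
The map $\zeta\mapsto1/\zeta$ acts on $\RR^4$ as $\Glue(1)$, and
\[
C_\tau\Glue(1)\,C_\sigma^{-1}=\Glue\big(\Im z^T_\sigma/\Im z^{T'}_\tau\big).
\]
By Lemma~\ref{lem:glue} it is a geometric gluing with the stated parameter.

In an edge cycle, give each $T_m$ its $\sigma_m$--placement and write $z_m$ for its shape. The gluing from $T_m$ back to $T_{m-1}$ is $\zeta\mapsto z_m/\zeta$ followed by $\zeta\mapsto1/\zeta$, that is, $\zeta\mapsto\zeta/z_m$. The composite around the cycle is $\zeta\mapsto\zeta/\prod z_m$. It is trivial in $\PGL(4)$ exactly when $\prod z_m=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Put $J_\sigma=e_\sigma-X_\sigma^2$. When all triple ratios are $1$, this is the quantity in Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:star}
Formula \eqref{eq:phi} defines a continuous map $\varphi_\star:\D_\star(M;\Delta)\to\D_\rp(M;\Delta)$, and $\Ext_\Delta(\varphi_\star(z))$ is the projective structure underlying $\Ext_\star(z)$. A point of $\D_\rp(M;\Delta)$ lies in the image if and only if $e^T_\sigma=e^T_{\sop}$ for all $T,\sigma$ and there are positive numbers $y^T_\sigma$ with
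\begin{gather}
J^T_\sigma=-\star(y^T_\sigma)^2,\qquad y^T_\sigma=\kappa^T_\sigma\,y^{T'}_\tau,\label{eq:y1}\\
y^T_{\bs}=y^T_\sigma,\qquad y^T_{\sigma_+}=e^T_{\sigma_+}y^T_\sigma .\label{eq:y2}
\end{gather}
Its preimages are then the families $z=X+\iota y$, one for each solution $y$. If $\star=\pm1$, the conditions \eqref{eq:y2} are redundant.
\end{theorem}

\begin{proof}
For $z\in\D_\star(M;\Delta)$ the assembly of Lemma~\ref{lem:shapes} is closed, so its coordinates lie in $\D_\rp(M;\Delta)$ by Lemma~\ref{lem:assembly}. The structures $\Ext_\Delta(\varphi_\star(z))$ and $\Ext_\star(z)$ are obtained by gluing the same tetrahedra with the same maps, so they agree. The stated conditions hold with $y=\Im z$, since $z_{\sop}=z_\sigma=z_{\bs}$, $X=\Re z$ and $\Im z_{\sigma_+}=|z_{\sigma_+}|^2\Im z_\sigma$. In particular every preimage has the stated form.

Conversely, suppose that $e_\sigma=e_{\sop}$ for all $\sigma$ and that $y$ is a positive solution of \eqref{eq:y1}. Opposite edges have equal ratios, so \eqref{eq:internal} gives $t_\sigma=e_{il}e_{jl}e_{kl}=e_{jk}e_{ki}e_{ij}=1/t_\sigma$. Hence
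\[
t_\sigma=1,\qquad e_\sigma e_{\sigma_+}e_{\sigma_-}=1,\qquad 2X_\sigma=1+e_\sigma-1/e_{\sigma_+}.
\]
The edges of $(\bs)_+=(lj)i$ and $\sigma_+=(ki)j$ are opposite, so $X_{\bs}=X_\sigma$ and $J_{\bs}=J_\sigma$. Put $z_\sigma=X_\sigma+\iota y_\sigma$. Then
\[
|z_\sigma|^2=X_\sigma^2+J_\sigma=e_\sigma,\qquad |1-z_\sigma|^2=1-2X_\sigma+e_\sigma=1/e_{\sigma_+}.
\]
So $z'=1/(1-z_\sigma)$ satisfies $|z'|^2=e_{\sigma_+}$, $\Im z'=e_{\sigma_+}y_\sigma$ and
\[
\Re z'=e_{\sigma_+}(1-X_\sigma)=\tfrac12\big(1+e_{\sigma_+}-1/e_{\sigma_-}\big)=X_{\sigma_+}.
\]
It follows that $J_{\sigma_+}=-\star(e_{\sigma_+}y_\sigma)^2$. Together with $J_{\bs}=J_\sigma$, this shows that \eqref{eq:y1} implies \eqref{eq:y2} when $\star\ne0$.

For any $\star$, the conditions \eqref{eq:y2} now say that $z_{\bs}=z_\sigma$ and $z_{\sigma_+}=z'$. So $z$ is a system of shapes, and by \eqref{eq:phi} its assembly has the given coordinates. That assembly is closed by Lemma~\ref{lem:assembly}, so $z$ satisfies \eqref{eq:thurston} by Lemma~\ref{lem:shapes}.
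\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\star=-1$ and $\varphi=\varphi_{-1}$ in Theorem~\ref{thm:star}. The diagram commutes. Equations \eqref{eq:y1} have a positive solution exactly when $J^T_\sigma>0$ and $J^T_\sigma=(\kappa^T_\sigma)^2J^{T'}_\tau$, and the solution is $y=\sqrt J$. This describes the image. It also gives a continuous inverse $z=X+\iota\sqrt J$ on the image, so $\varphi$ is an embedding.
\end{proof}

\begin{remark}
In the same way $\varphi_1$ is an embedding, with $J<0$ in place of $J>0$. For $\star=0$ the first equation of \eqref{eq:y1} reads $J=0$, and the others determine $y$ up to one positive factor. So the non-empty fibres of $\varphi_0$ are rays. The description of the half-pipe image in \cite[\S5.4]{BC} omits the condition that $y$ exist; we do not claim that it can be omitted.
\end{remark}

\section{Hyperbolic structures up to isometry}\label{sec:forget}

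Call two hyperbolic pairs \emph{isometric} if one is isotopic to the image of the other under an element of $\PO(3,1)$. We now regard $\mathrm f$ as a map on isometry classes. The proof of Theorem~\ref{thm:star} shows that the diagram still commutes. We first show that $\mathrm f$ is injective on the part that the diagram uses, and then that it is not injective everywhere. Here $\star=-1$, so $q$ has signature $(1,3)$.

\begin{proposition}\label{prop:f}
If two hyperbolic pairs are projectively equivalent and their holonomy is irreducible on $\RR^4$, then they are isometric. Every structure in the image of $\Ext_\HH$ has irreducible holonomy.
\end{proposition}

\begin{proof}
Let $g\in\GL(4)$ realize the equivalence, and let $\Gamma\subset\mathrm O(q)$ be the preimage of the first holonomy group. Then $\Gamma$ preserves both $q$ and $q\circ g$. The path $(\cos\theta)\,q+(\sin\theta)\,q\circ g$, for $0\le\theta\le\pi$, joins $q$ to $-q$. These have different signatures, so some form on the path is degenerate. Its radical is $\Gamma$--invariant, hence all of $\RR^4$. Thus $q\circ g$ is a multiple of $q$, and $g$ is an isometry.

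For the second claim, let $\rho$ be the holonomy of $\Ext_\HH(z)$. It preserves orientation. Write $\vol$ for the signed hyperbolic volume of the convex hull of four points in the closed ball. It is a finite, alternating, $\rho$--invariant cocycle. For a $\rho$--equivariant map $u$ from the vertices of $\wt\Delta$ to the closed ball, put $V(u)=\sum_T\vol(u(\hat T))$, with one lift $\hat T$ of each $T$.

This number does not depend on $u$. Indeed, given a second map $u'$, let $c$ be the antisymmetrization of
\[
(p_0,p_1,p_2)\mapsto\sum_{r=0}^2(-1)^r\vol(up_0,\dots,up_r,u'p_r,\dots,u'p_2).
\]
By the prism formula, $\vol(u'(\hat T))-\vol(u(\hat T))$ is the sum of $c$ over the oriented faces of $\hat T$. Since $c$ is alternating and $\pi_1(M)$--invariant, the terms of paired faces cancel.

If $u$ records the ideal vertices of $\Ext_\HH(z)$, all tetrahedra have the same orientation, so $V(u)\neq0$. Suppose that $\rho$ preserves a subspace $0\ne W\ne\RR^4$. If $q$ is degenerate on $W$, then $W\cap W^\perp$ is a fixed boundary point, and we let $u'$ be constant with this value. Otherwise $\RR^4=W\oplus W^\perp$, and we may assume that $q$ is negative definite on $W^\perp$. Orthogonal projection to $W$ then maps the closed ball into itself, and we let $u'$ be the projection of $u$. In both cases $u'$ is equivariant and takes values in a plane. So $V(u')=0$, a contradiction.
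\end{proof}

\begin{example}\label{ex:counter}
Take a Euclidean tetrahedron in the Klein ball whose interior contains the centre, and join its vertices radially to the boundary sphere. This triangulates the one-point compactification $S^3$ of the ball, with five vertices and straight edges. Let $K$ be the boundary of a face of the tetrahedron. Lift the triangulation to the double cover of $S^3$ branched along $K$ and delete the vertices. We obtain an ideal triangulation $\Delta$ of a manifold $M$, which is a $3$--sphere with seven punctures.

The projection $\dev:M\to\HH^3$ is a hyperbolic structure with trivial holonomy, branched along the three edges over $K$. Composing it with the homothety of ratio $1/2$ about an interior point of the chosen face gives a projectively equivalent hyperbolic structure. Each branched edge joins two different ends, so it meets every compact core. The three lines containing the images of these edges are therefore invariants of the isotopy class. For our two structures they bound two triangles, one strictly inside the other, which have different hyperbolic areas. So the structures are not isometric.
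\end{example}

\end{document}
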